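\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\Db}{\overline D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\trace}{\operatorname{Trace}}
\newcommand{\ind}{\operatorname{ind}}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\title{Asymptotic Stability at Infinity for Hurwitz Vector Fields\\ of the Plane: the Sharp Eigenvalue Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a vector field on the complement of a closed disc in $\R^2$. Assume that $X$ is differentiable, possibly not $C^1$, and that every eigenvalue of every $D_pX$ has negative real part. We prove the following.

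\noindent a) Infinity is an attractor or a repellor of $X+v$ if and only if $X+v$ has Poincar\'e index $1$ along some closed curve around the disc. The sign of the index at infinity $\cI(X)$ decides which.

\noindent b) Such vectors $v$ exist if $X$ is unbounded near infinity. They also exist if the real eigenvalues of $D_pX$ are at most $-h(|p|)$, where $h>0$ is nonincreasing and $\int^\infty h=\infty$.

\noindent c) Whenever $\int^\infty h<\infty$, there is a smooth field obeying this bound for which no such $v$ exists.

The case of constant $h$ in b) is the theorem of Gutierrez, Pires and Rabanal. Item c) disproves a theorem published in 2013, according to which no lower bound on the size of the eigenvalues is needed.
\end{abstract}

\section{Introduction}

Olech \cite{O} showed that the global stability of a planar vector field is governed by its injectivity as a map. This led to the solution of the two-dimensional Markus--Yamabe problem by Fessler \cite{F}, Glutsyuk \cite{Gl} and Gutierrez \cite{G}, which was extended to differentiable fields in \cite{FGR}. Gutierrez and Teixeira \cite{GT} and Gutierrez and Sarmiento \cite{GS} studied the corresponding question near the point at infinity, for $C^1$ fields.

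Call a differentiable vector field $X$ \emph{Hurwitz} if all eigenvalues of all its Jacobian matrices have negative real part. Let $X$ be a Hurwitz field on the complement of a disc, and suppose that its eigenvalues avoid an interval $(-\epsilon,0]$. Gutierrez and Rabanal \cite{GR} proved that $X$ is injective near infinity. Gutierrez, Pires and Rabanal \cite{GPR} proved that, for some constant vector $v$, infinity is a repellor of $X+v$ if $\cI(X)<0$ and an attractor if $\cI(X)\ge0$.

Later work aimed at removing $\epsilon$. Rabanal \cite{R05} replaced it by the \emph{$B$-condition}. This forbids, in every rotated coordinate system, sequences $p_k=(x_k,y_k)$ such that $x_k\to+\infty$, $X(p_k)$ converges, and $D_{p_k}X$ has a real eigenvalue $\lambda_k$ with $x_k\lambda_k\to0$. Liu \cite{L} stated the injectivity theorem under the \emph{$W$-condition}, in which $x_k\lambda_k$ becomes $P(x_k)\lambda_k$, with $P$ nondecreasing and $\int^\infty 1/P=\infty$. Finally, \cite[Theorem 2]{R13} asserts that both injectivity near infinity and the existence of $v$ hold for all Hurwitz fields.

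We show that both of these last assertions are false, already for $C^\infty$ fields, and we find the exact rate at which real eigenvalues may be allowed to tend to zero. Our condition involves the norm $|p|$ instead of a coordinate of $p$, and is strictly weaker than the $B$- and $W$-conditions on bounded fields. Unbounded fields need no extra condition. For every Hurwitz field we also determine all the vectors $v$ that work.

The proofs do not use the theorems quoted above, but they borrow several ideas. From \cite{G,FGR} we take the detection of real eigenvalues at extrema along straight lines, and the perturbation $X-t\,\mathrm{id}$. The use of a divergent integral of eigenvalues appears in \cite{R05,L}, and convexity of the image, for maps of the whole plane, in \cite{GN}. The flux estimate across orthogonal curves is Olech's. Section \ref{s:trans} is a version of the transversal circle constructions of \cite{GT,GPR,AGG} that requires neither injectivity nor uniqueness of trajectories.

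Section \ref{s:state} states the results and Section \ref{s:pre} collects preliminaries. Section \ref{s:inj} treats injectivity, Section \ref{s:trans} transversal circles, and Section \ref{s:stab} stability. Section \ref{s:ex} contains the counterexample.

\section{Statement of the results}\label{s:state}

We identify $\R^2$ with $\C$. Let $D_r=\{|z|<r\}$ and $C_r=\partial D_r$. Fix $\sigma>0$ and put $U=\R^2\setminus\Db_\sigma$. Jordan curves are oriented counterclockwise, and $D(C)$ is the bounded domain enclosed by $C$. We say that $C$ \emph{surrounds} $\Db_r$ if $\Db_r\subset D(C)$. If a vector field $Y$ has no zero on $C$, then $\ind(Y,C)$ denotes its Poincar\'e index along $C$, that is, the winding number of $Y|_C$ about $0$.

As in \cite{GPR}, $\infty$ is an \emph{attractor} (resp.\ a \emph{repellor}) of $Y:U\to\R^2$ if:
\begin{itemize}
\item every disc $\Db_r$ is surrounded by a $C^1$ Jordan curve transversal to $Y$;
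\item all positive (resp.\ negative) semi-trajectories starting outside one of these curves tend to infinity.
\end{itemize}

For a differentiable field $X:U\to\R^2$ we consider three conditions.
\begin{itemize}
\item[(P)] No $D_pX$ has an eigenvalue in $[0,\infty)$.
\item[(T)] The positive part $\trace^+DX$ of the trace is integrable on $U$.
\item[(G)] There is a nonincreasing $h:[\sigma,\infty)\to(0,\infty)$, with $\int_\sigma^\infty h=\infty$, such that no $D_pX$ has an eigenvalue in $(-h(|p|),0]$.
\end{itemize}
Hurwitz fields satisfy (P) and (T). Let $\Phi(C)=\int_C\ip Xn\,ds$ be the outward flux of $X$ across $C$. Under (T), the \emph{index at infinity}
\[
\cI(X)=\lim_{r\to\infty}\Phi(C_r)\in[-\infty,\infty)
\]
exists and agrees with that of \cite{GPR}; see the comment after Lemma \ref{l:green}. Finally, set
\[
\cV(X)=\{v\in\R^2:\ \ind(X+v,C)=1\text{ for some Jordan curve $C$ surrounding }\Db_\sigma\}.
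\]
This set is clearly open.

\begin{main}\label{A}
Let $X:U\to\R^2$ be a differentiable Hurwitz vector field.
\begin{itemize}
\item[a)] Each point of $U$ has exactly one positive semi-trajectory.
\item[b)] If $v\in\cV(X)$, then $\infty$ is a repellor of $X+v$ when $\cI(X)<0$, and an attractor when $\cI(X)\ge0$. If $v\notin\cV(X)$, it is neither.
\item[c)] If $\limsup_{z\to\infty}|X(z)|=\infty$, then $\cV(X)\ne\emptyset$. If $X$ satisfies {\rm(G)}, then $\cV(X)$ is nonempty and convex.
\end{itemize}
Items b) and c) also hold for every differentiable field satisfying {\rm(P)}, {\rm(T)} and $\cI(X)\neq0$.
\end{main}

Item a) is known \cite{FGR,GPR} and is included for completeness. The second half of c) comes from the following result.

\begin{main}\label{B}
Let $X:U\to\R^2$ be differentiable and satisfy {\rm(P)} and {\rm(G)}. Then $X$ coincides, outside some disc, with a topological embedding $\widetilde X:\R^2\to\R^2$. The image of $\widetilde X$ is convex and equals $-\cV(X)$.
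\end{main}

In neither theorem can the divergence of $\int h$ be relaxed.

\begin{main}\label{Cx}
Let $h:[\sigma,\infty)\to(0,\infty)$ be nonincreasing and integrable. There is a bounded $C^\infty$ field $X:U\to\R^2$ such that both eigenvalues of each $D_pX$ are real and at most $-h(|p|)$, and:
\begin{itemize}
\item[a)] for every $v\in\R^2$, the point $\infty$ is neither an attractor nor a repellor of $X+v$;
\item[b)] $X$ is not injective on any circle $C_r$ with $r>\sigma$.
\end{itemize}
\end{main}

\section{Preliminaries}\label{s:pre}

\begin{lemma}\label{l:deg}
Assume {\rm(P)}, and let $X^\tau=(1-\tau)X-\tau\,\mathrm{id}$ for $0\le\tau\le1$.
\begin{itemize}
\item[(i)] $X$ is an orientation preserving local homeomorphism with differentiable local inverses.
\item[(ii)] Let $C\subset D(C')$ be Jordan curves surrounding $\Db_\sigma$, and let $w\notin X(C\cup C')$. Then $\ind(X-w,C')-\ind(X-w,C)$ is the number of points of $X^{-1}(w)$ between $C$ and $C'$.
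\item[(iii)] For each compact $K\subset U$ there is $\delta>0$ such that $X^\tau(z)\ne X^\tau(z')$ whenever $\tau\in[0,1]$, $z,z'\in K$ and $0<|z-z'|<\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
By (P), $\det(D_pX-tI)>0$ for $t\ge0$, so $\det D_pX^\tau>0$. Every solution of $X^\tau(z)=w$ is therefore isolated and has local degree $1$. Hence the Brouwer degree counts solutions, which gives (ii).

Given $(z_0,\tau_0)$, take a small closed disc about $z_0$ containing no other preimage of $w_0=X^{\tau_0}(z_0)$. For $(w,\tau)$ near $(w_0,\tau_0)$ the degree on this disc is still $1$, so $X^\tau(z)=w$ has exactly one solution in it. This gives (i) and, by compactness, (iii).
\end{proof}

A \emph{branch} on a set $Q\subset\R^2$ is a continuous map $Z:Q\to U$ with $X\circ Z=\mathrm{id}$. Under (P), two branches on a connected set that agree at one point are equal.

\begin{lemma}\label{l:branch}
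Assume {\rm(P)}.
\begin{itemize}
\item[(i)] A branch on a compact set extends to a neighbourhood of that set.
\item[(ii)] A branch on a convex set $Q$ with values in a compact subset of $U$ extends to $\overline Q$.
\item[(iii)] Given $\sigma<r'<r$, there is $d>0$ with the following property. If a branch on a segment of length less than $d$ takes a value in $\{|z|\ge r\}$, then all its values lie in $\{|z|>r'\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A local homeomorphism that is injective on a compact set is injective near it.

(ii) Let $w_n\in Q$, $w_n\to w$ and $Z(w_n)\to z$. The local inverse of $X$ at $z$, defined on a disc $B$ about $w$, agrees with $Z$ at some $w_n$. So it agrees with $Z$ on the convex set $B\cap Q$.

(iii) By compactness there is $d>0$ such that, for each $z$ on the circle of radius $(r+r')/2$, the local inverse at $z$ is defined on the disc of radius $d$ about $X(z)$ and takes values in $\{r'<|z|<r\}$. A branch violating (iii) would meet that circle, and so would coincide with one of these local inverses, which is impossible.
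\end{proof}

The next lemma is a known form of Green's formula. We recall its proof, which is Goursat's argument.

\begin{lemma}\label{l:green}
Let $Y$ be differentiable on an open set $O$, with $\trace^+DY$ locally integrable. Then $\trace DY$ is locally integrable, and
\[
\int_{\partial G}\ip Yn\,ds=\int_G\trace DY
\]
for every domain $G$ with compact closure in $O$ that is bounded by finitely many piecewise $C^1$ Jordan curves.
\end{lemma}

\begin{proof}
Let $Q\subset O$ be a closed square, and let $u\ge\trace DY$ be lower semicontinuous and integrable on $Q$. Suppose the flux across $\partial Q$ exceeds $\int_Q(u+\epsilon)$. Repeated subdivision gives squares with the same property shrinking to a point $p$. Differentiability at $p$ then yields $\trace D_pY\ge u(p)+\epsilon$, a contradiction.

By the Vitali--Carath\'eodory theorem, applied to $\max(\trace DY,-N)$ with $N\to\infty$, the flux is at most $\int_Q\trace DY$. So the trace is locally integrable, and the same argument for $-Y$ gives equality. Consequently the divergence of a mollification of $Y$ is the mollification of $\trace DY$. Apply the classical formula to the mollifications and pass to the limit.
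\end{proof}

Under (T) it follows that $\cI(X)=\Phi(C_r)+\int_{|z|>r}\trace DX$ for all $r>\sigma$. It also follows that $\cI(X)=\int_{\R^2}\trace D\widehat X$ for any differentiable field $\widehat X$ on $\R^2$ that equals $X$ near infinity and has $\trace^+D\widehat X$ integrable. This is the definition used in \cite{GPR}. Such an $\widehat X$ is obtained by multiplying $X$ by a smooth cut-off.

\section{Injectivity at infinity}\label{s:inj}

Condition (G) is used only through the following proposition.

\begin{prop}\label{p:tri}
Assume {\rm(P)} and {\rm(G)}. Let $T$ be a closed triangle, and let $T'$ be $T$ with one closed side, its base, removed. Let $Z$ be a branch on $T'$ with $|Z|\ge r>\sigma$. If $Z$ is bounded on the other two sides, then $Z$ is bounded.
\end{prop}

\begin{proof}
Adding a constant to $X$, we may place the vertex opposite the base at $0$. Let $\Lambda$ be the cone generated by $T$, and put $T(e,s)=\{w\in\Lambda:\ip we\le s\}$. Then $T=T(e_0,s_0)$ for a unit vector $e_0$. Suppose that $Z$ is unbounded.

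Fix $r'\in(\sigma,r)$. By Lemma \ref{l:branch}, two things hold for small $\eta>0$. First, the restriction of $Z$ to the two sides extends to a branch on $\Sigma=\partial\Lambda\cap T(e_0,s_0+2\eta)$. Second, any branch on a triangle $T(e,s)\subset T(e_0,s_0+2\eta)$ that sends $0$ to $Z(0)$ has its values in $\{|z|>r'\}$; for this, apply Lemma \ref{l:branch}(iii) along each ray from $0$. All these branches agree where their domains overlap, and we denote them all by $Z$.

Let $s_*=s_0+\eta$. Choose distinct unit vectors $e_1,\dots,e_5$, in counterclockwise order, so close to $e_0$ that
\[
T\subset T(e_j,s_*)\subset T(e_0,s_0+2\eta).
\]
Fix $R_0>\max_\Sigma|Z|$. For $R\ge R_0$, let $s_j(R)$ be the supremum of those $s\le s_*$ for which $Z$ is defined on $T(e_j,s)$ and satisfies $|Z|<R$ there. The function $s_j$ is positive and nondecreasing. By Lemma \ref{l:branch}(ii), $Z$ is defined on $T(e_j,s_j(R))$, with $|Z|\le R$. As $Z$ is unbounded on $T'$, we have $s_j(R)<s_*$. By maximality there is a point $w_j\in\Lambda$ with
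\[
\ip{w_j}{e_j}=s_j(R),\qquad |Z(w_j)|=R .
\]

\emph{Step 1. There is $\kappa\in(0,1)$, independent of $R$, such that $|\ip{Z(w_j)}{e_j}|\ge2\kappa R$ for at least one $j$.}

Suppose this fails for a small $\kappa$. Then each $Z(w_j)/R$ is close to $ie_j$ or to $-ie_j$, and the same sign occurs for three indices $j<k<l$. If $\kappa$ is small enough in terms of $e_1,\dots,e_5$, the points $Z(w_j),Z(w_k),Z(w_l)$ are distinct and lie on $C_R$ in counterclockwise order.

We have $|Z|<R$ on $T(e_j,s)$ for $s<s_j(R)$. Hence $\ip{w_k}{e_j}\ge\ip{w_j}{e_j}>0$, and likewise $\ip{w_j}{e_k}\ge\ip{w_k}{e_k}>0$. Therefore
\[
\det(e_j,e_k)\det(w_j,w_k)=\ip{w_j}{e_j}\ip{w_k}{e_k}-\ip{w_j}{e_k}\ip{w_k}{e_j}\le0 .
\]
Equality would put $w_j$ and $w_k$ on the same ray, and the two inequalities would then force $w_j=w_k$. Thus $\det(w_j,w_k)<0$, and the same holds for the other two pairs. So the segments $[0,w_j]$, $[0,w_k]$, $[0,w_l]$ leave $0$ in clockwise order.

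Their images under $Z$ are three arcs that meet only at $Z(0)$ and lie in $D_R$ except for their endpoints. Since $Z$ preserves orientation near $0$, these arcs leave $Z(0)$ in clockwise order. Hence they reach $C_R$ in clockwise order, a contradiction.

\emph{Step 2. If $\kappa R\ge R_0$ and $j$ is as in Step 1, then $s_j(R)-s_j(\kappa R)\ge\kappa R\,h(R)$.}

Write $s=s_j(R)$ and $s'=s_j(\kappa R)$. Then $s'<s$, because $|Z|\le\kappa R$ on $T(e_j,s')$. Choose $e=\pm e_j$ with $\ip{Z(w_j)}e\ge2\kappa R$. If the claim fails, there is $L>1/h(R)$ with $L(s-s')<\kappa R$. On the trapezoid $\{w\in\Lambda:s'\le\ip w{e_j}\le s\}$ consider
\[
\varphi(w)=\ip{Z(w)}e-L\big(\ip w{e_j}-s'\big).
\]
We have $\varphi(w_j)>\kappa R$, whereas $\varphi\le\kappa R$ on the short base and on the lateral sides, which lie in $\Sigma$. So the maximum of $\varphi$ is attained at a point $w^*$ that is interior either to the trapezoid or to its long base. In both cases $\nabla\varphi(w^*)=\mu e_j$ with $\mu\ge0$, that is,
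\[
(D_{w^*}Z)^{\mathsf T}e=(L+\mu)e_j .
\]
At $p=Z(w^*)$, the matrix $D_pX$ therefore has a real eigenvalue of modulus at most $1/L<h(R)\le h(|p|)$. This contradicts (P) and (G).

\emph{Step 3.} Put $R_n=\kappa^{-n}R_0$. By Step 2,
\[
\kappa\sum_{n\ge1}R_nh(R_n)\le\sum_{j=1}^5\sum_{n\ge1}\big(s_j(R_n)-s_j(R_{n-1})\big)\le5s_* .
\]
Since $\int_{R_n}^{R_{n+1}}h\le\kappa^{-1}R_nh(R_n)$, the function $h$ is integrable, contrary to (G).
\end{proof}

An \emph{$X$-segment} is the image of a compact segment under a branch. An \emph{$X$-polygon} is a Jordan curve made of finitely many $X$-segments, called its edges. The next proof adapts the usual way of finding a diagonal of a polygon, and Hopf's secant proof of the Umlaufsatz.

\begin{prop}\label{p:poly}
Assume {\rm(P)} and {\rm(G)}. For every $r>\sigma$ there is an $X$-polygon $P$ surrounding $\Db_r$ that is mapped by $X$ homeomorphically onto a convex polygon, preserving orientation.
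\end{prop}

\begin{proof}
Approximate $C_{r+1}$ by a closed chain of short $X$-segments in $\{|z|>r\}$. Two $X$-segments meet in at most a point or an $X$-segment, so the chain lies in a finite graph. Some simple cycle of this graph winds around the origin. Hence $X$-polygons surrounding $\Db_r$ exist. Let $P$ be one with the least number of vertices.

At each vertex, the closed polygonal line $X|_P$ turns through an angle in $(-\pi,\pi)$, by local injectivity. This angle is nonzero, by minimality.

\emph{All turns are to the left.} Suppose there is a right turn at a vertex $a$, with neighbouring vertices $b$ and $c$. Let $T_s$, for $0<s\le1$, be the image of the triangle $X(a)X(b)X(c)$ under the homothety of centre $X(a)$ and ratio $s$. Call its two sides through $X(a)$ lateral.

For small $s$ there is a branch $Z$ on $T_s$ that sends the lateral sides into the edges $ab$ and $ac$, and the rest of $T_s$ outside $\overline{D(P)}$. Let $s_0\le1$ be the supremum of such $s$. By Proposition \ref{p:tri} and Lemma \ref{l:branch}(ii), $Z$ extends to $T_{s_0}$. Let $\beta$ be the image under $Z$ of the open base of $T_{s_0}$.

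Suppose $\beta\cap P=\emptyset$. If $s_0<1$, then $Z(T_{s_0})$ is disjoint from the edges other than $ab$ and $ac$, and $Z$ extends with the required properties beyond $s_0$. So $s_0=1$. Replacing $ab$ and $ac$ by $\overline\beta$ gives an $X$-polygon with fewer vertices. It surrounds $\Db_r$, because $Z(\partial T_1)$ is contractible in $\{|z|>r\}$. This contradicts minimality.

Thus $\beta$ meets $P$. An edge having an interior point on $\beta$ must run along $\beta$, since otherwise it would enter $Z(\operatorname{int}T_{s_0})$. If $\beta$ contained no vertex, that edge would contain all of $\beta$. Then $P=Z(\partial T_{s_0})$ would be contractible in $U$, which is false. So $\beta$ contains a vertex $q$, and $q\ne a,b,c$.

The $X$-segment $Z([X(a),X(q)])$ meets $P$ only at $a$ and $q$. Together with the two arcs of $P$ between these points it forms two $X$-polygons in $\{|z|>r\}$, one omitting $b$ and the other omitting $c$. Suitably oriented, their winding numbers about the origin add up to $1$, so one of them surrounds $\Db_r$. This again contradicts minimality.

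\emph{The turns add up to $2\pi$.} By the Schoenflies theorem there is a homeomorphism $g:\Db_1\to\overline{D(P)}$ such that $t\mapsto g(e^{it})$ runs counterclockwise along $P$. Fix a small $\epsilon>0$. The homotopy $g(e^{i(t+\epsilon)})-g(\lambda e^{it})$, $0\le\lambda\le1$, shows that the loop $t\mapsto g(e^{i(t+\epsilon)})-g(e^{it})$ has winding number $1$ about $0$. By Lemma \ref{l:deg}(iii), the loops
\[
t\mapsto X^\tau\big(g(e^{i(t+\epsilon)})\big)-X^\tau\big(g(e^{it})\big),\qquad 0\le\tau\le1,
\]
avoid $0$. Their winding number is $1$ for $\tau=1$. For $\tau=0$ it is the sum of the turns divided by $2\pi$.

A closed polygonal line whose turns lie in $(0,\pi)$ and add up to $2\pi$ is a convex polygon, traversed once counterclockwise.
\end{proof}

A perturbation now gives information on all fields satisfying (P), injective or not.

\begin{prop}\label{p:ind}
Assume {\rm(P)} only. Let $C$ surround $\Db_\sigma$, and let $X+v$ have no zero on $C$. Then $\ind(X+v,C)\le1$. If equality holds, then $|X+v|\ge\min_C|X+v|>0$ everywhere outside $C$.
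\end{prop}

\begin{proof}
For $t>0$, the field $X_t=X-t\,\mathrm{id}$ satisfies (P), and satisfies (G) with $h\equiv t$. Take $t$ so small that $\ind(X_t+v,C)=\ind(X+v,C)$. Apply Proposition \ref{p:poly} to $X_t$ to get a curve $P$ with $C\subset D(P)$. After a small change of $v$ we may assume $-v\notin X_t(P)$. Lemma \ref{l:deg}(ii) gives $\ind(X_t+v,C)\le\ind(X_t+v,P)\le1$.

Now suppose $\ind(X+v,C)=1$, and let $|v'-v|<\min_C|X+v|$. Then $\ind(X+v',C)=1$. The zeros of $X+v'$ are isolated, so arbitrarily large circles avoid them. A zero outside $C$ would make the index along such a circle at least $2$. Hence $X$ omits all these values $-v'$ outside $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Fix $P$ as in Proposition \ref{p:poly}, and let $P'$ be another such polygon with $P\subset D(P')$. By Lemma \ref{l:deg}(ii), a point $w\notin X(P\cup P')$ has at most one preimage between $P$ and $P'$, and has none if $w\in D(X(P))$. Since $X$ is open and $P'$ can be arbitrarily large, $X$ is injective outside $P$ and takes there no value in $\overline{D(X(P))}$.

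Extend $X|_P$ to a homeomorphism $\overline{D(P)}\to\overline{D(X(P))}$. This defines a continuous injection $\widetilde X:\R^2\to\R^2$, which is an embedding by invariance of domain. Its image is the increasing union of the convex sets $\widetilde X(D(P'))=D(X(P'))$, taken along an exhausting sequence of polygons $P'$. By Proposition \ref{p:ind}, $v\in\cV(X)$ exactly when $\ind(X+v,P')=1$ for all large $P'$. This means that $-v$ belongs to the union.
\end{proof}

\begin{remark}\label{r:BW}
In Step 2 of Proposition \ref{p:tri}, condition (G) is applied only at points $p$ with $X(p)$ in a fixed bounded set and $|p|>R_0$, and $R_0$ may be taken arbitrarily large. So Theorem \ref{B} remains true if (G) is required only at distant points of each set $\{|X|\le M\}$, with $h$ depending on $M$.

The $B$- and $W$-conditions imply this version, with $h(r)=c_M/r$ and $h(r)=c_M/P(r)$ respectively. Indeed, from a sequence violating the bound one extracts a subsequence along which $X(p_k)$ and $p_k/|p_k|$ converge, and then rotates the limit direction to the positive $x$-axis. In particular, a field satisfying either condition is unbounded near infinity or satisfies (G) outside some disc. Thus Theorem \ref{A} covers the Hurwitz fields of \cite{GPR} and \cite{R05}.
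\end{remark}

\section{Transversal circles around infinity}\label{s:trans}

In this section $Y$ is a differentiable field on a neighbourhood of $E=\{|z|\ge R_0\}$. We assume that
\[
|Y|\ge c>0\text{ on }E,\qquad \ind(Y,C_{R_0})=1,\qquad M:=\int_E\trace^+DY<\infty,
\]
and that $E$ contains no closed trajectory. Trajectories need not be unique. All arcs considered for $Y$ lie in $E$.

Put $A(a,b)=\{a\le|z|\le b\}$. An arc \emph{crosses $A(a,b)$ outwards} if it lies in this annulus and runs from $C_a$ to $C_b$; inward crossings are defined likewise. An \emph{$\epsilon$-arc} is a piecewise $C^1$ path $\gamma$ with $|\dot\gamma-Y(\gamma)|\le\epsilon$.

We use the Poincar\'e--Bendixson theorem for continuous fields \cite[Ch.~VII, \S4]{H}: a compact set that contains no zero, but contains a semi-trajectory defined for all positive or all negative times, contains a closed trajectory. Thus no semi-trajectory of $Y$ remains in a compact annulus of $E$.

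\begin{lemma}\label{l:cpt}
Let $\gamma_n:[0,T_n]\to A(a,b)\subset E$ be $\epsilon_n$-arcs, with $\epsilon_n\to0$. Then $(T_n)$ is bounded, and a subsequence of $(\gamma_n)$ converges uniformly to an arc of trajectory of $Y$.
\end{lemma}

\begin{proof}
Apply Ascoli's theorem. If $(T_n)$ were unbounded, a limit would be a semi-trajectory remaining in $A(a,b)$.
\end{proof}

\begin{lemma}\label{l:exc}
For each $R\ge R_0$ there is $\varrho(R)>R$ such that every arc of trajectory with both ends in $\Db_R$ lies in $D_{\varrho(R)}$.
\end{lemma}

\begin{proof}
It suffices to consider an arc $\gamma$ with ends on $C_R$ that otherwise lies outside $\Db_R$. It is simple, as there are no closed trajectories. Together with an arc of $C_R$ it bounds a Jordan domain $G\subset\{|z|>R\}$. Let $q$ be an interior point of $\gamma$.

Choose the sign so that $\pm iY$ points into $G$ along $\gamma$. Choose a smooth unit field $N$ near $\overline G$ with $\ip N{\pm iY}\ge c/2$. The positive orbit of $N$ from $q$ enters $G$ and cannot leave through the interior of $\gamma$. It cannot remain in $\overline G$ either, since a periodic orbit would enclose a zero of $N$. So it contains a simple arc $\alpha$ from $q$ to $C_R$, of length at least $|q|-R$, that divides $G$ into two Jordan domains.

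Along $\alpha$, the field $Y$ points out of one of these domains, with normal component at least $c/2$. Its flux across $\gamma$ is zero. Lemma \ref{l:green} on that domain gives
\[
\frac c2\,(|q|-R)\le M+\int_{C_R}|Y|\,ds .\qedhere
\]
\end{proof}

\begin{lemma}\label{l:smooth}
Let $r_1<r_2<r_3$. Let $W$ be a smooth field without zeros near $A=A(r_1,r_3)$, with $\ind(W,C_{r_1})=1$. Suppose that no orbit arc in $A$ with both ends in $\Db_{r_2}$ meets $C_{r_3}$. Then orbits of $W$ do not cross $A$ in both directions.
\end{lemma}

\begin{proof}
Let $\gamma$ cross $A$ outwards. Take a regular value $r\in(r_1,r_2)$ of $t\mapsto|\gamma(t)|$, and let $q$ be the last point of $\gamma$ on $C_r$. Then $\ip{W(q)}q>0$. Since the index is $1$, we can write $W(z)=ze^{\psi(z)}$, with $\psi$ smooth and $|\operatorname{Im}\psi(q)|<\pi/2$.

Let $\chi$ be a smooth function with values in $[0,1]$, equal to $0$ on $[0,r-\epsilon]$ and to $1$ on $[r,\infty)$. Define $\widehat W(z)=ze^{\chi(|z|)\psi(z)}$ near $\Db_{r_3}$. Its only zero is a source at the origin, and $\widehat W=W$ for $|z|\ge r$.

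In a neighbourhood of $q$ independent of $\epsilon$, the angle between $\widehat W(z)$ and $z$ is at most a constant smaller than $\pi/2$. For small $\epsilon$, the negative orbit of $q$ therefore reaches $C_{r-\epsilon}$ and then tends radially to $0$. So one orbit of $\widehat W$ joins the origin to $C_{r_3}$. A periodic orbit in $\Db_{r_3}$ would enclose the origin and meet this orbit, so there is none.

By the Poincar\'e--Bendixson theorem, the negative orbit of a point of $\Db_{r_2}$ either leaves $\Db_{r_3}$, or stays in it and tends to $0$. In the second case it does not meet $C_{r_3}$, by hypothesis. Hence both alternatives are open conditions on the point. The second holds at the origin, so it holds on all of $\Db_{r_2}$. This excludes an inward crossing of $A$.
\end{proof}

\begin{prop}\label{p:trans}
Every disc is surrounded by a smooth Jordan curve transversal to $Y$.
\end{prop}

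\begin{proof}
Fix $R\ge R_0+2$, and put $r_1=\varrho(R)$, $r_2=r_1+1$ and $r_3=\varrho(r_2)$.

\emph{Step 1. Trajectories of $Y$ do not cross $A(R,r_1)$ in both directions.}

Take smooth fields $W_n\to Y$ uniformly near $A(R,r_3)$. By Lemmas \ref{l:cpt} and \ref{l:exc}, $W_n$ satisfies the hypotheses of Lemma \ref{l:smooth} for large $n$. Passing to a subsequence, we may suppose that no $W_n$ has an outward crossing of $A(r_1,r_3)$. The other case is identical, with time reversed.

Let $q\in C_{r_1}$. For large $n$, the positive $W_n$-orbit of $q$ leaves $A(R,r_3)$, by Lemma \ref{l:cpt}. It must do so through $C_R$. In the limit we obtain an arc of trajectory of $Y$ from $q$ to $C_R$. If there were also one from $C_R$ to $q$, their concatenation would contradict Lemma \ref{l:exc}. As $q$ is arbitrary, $Y$ has no outward crossing of $A(R,r_1)$.

\emph{Step 2.} Suppose there is no outward crossing; otherwise apply what follows to $-Y$. By Lemma \ref{l:cpt}, there is $\epsilon>0$ such that no $\epsilon$-arc crosses $A(R,r_1)$ outwards. Let $K$ be the closure of the union of $\Db_R$ with all $\epsilon$-arcs starting in $\Db_R$. Then $\Db_R\subset K\subset\Db_{r_1}$.

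Choose $\delta\in(0,1/3)$ such that $|Y(z)-Y(p)|<\epsilon/2$ whenever $p\in A(R-1,r_1+1)$ and $|z-p|\le3\delta$. Fix such a point $p$ and a vector $u$ with $|u-Y(p)|<\epsilon/2$. Segments with velocity $u$ that stay within $3\delta$ of $p$ are $\epsilon$-arcs. Therefore
\[
z\in K,\quad|z-p|\le\delta,\quad t\ge0,\quad t|u|\le\delta\quad\Longrightarrow\quad z+tu\in K .
\]

Let $f$ be the convolution of the indicator function of $K$ with a nonnegative mollifier supported in $D_\delta$. The implication gives $f(p+tu)\ge f(p)$ for small $t\ge0$. So $\ip{\nabla f(p)}u\ge0$ for all $u$ in a ball centred at $Y(p)$. It follows that $\ip{\nabla f(p)}{Y(p)}>0$ whenever $\nabla f(p)\neq0$.

Now $f=1$ on $\Db_{R-1}$ and $f=0$ outside $D_{r_1+1}$. By Sard's theorem $f$ has a regular value in $(0,1)$. The corresponding level set is a finite union of smooth Jordan curves transversal to $Y$, and one of them surrounds $\Db_{R-1}$.
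\end{proof}

\section{Asymptotic stability at infinity}\label{s:stab}

\begin{proof}[Proof of Theorem \ref{A}]
a) It suffices to prove local forward uniqueness. If $X(p)=0$, then $|X(z)|\le L|z-p|$ near $p$ for some $L$, and Gronwall's inequality applies.

If $X(p)\ne0$, rotate so that the first component of $X$ is positive near $p$. Trajectories from $p$ are then graphs over the $x$-axis, and each graph determines its time parametrization. Two different graphs and a vertical segment would enclose a Jordan domain with positive outward flux. This contradicts Lemma \ref{l:green}, since the trace is negative.

b) A field transversal to a $C^1$ Jordan curve has index $1$ along it. So if $\infty$ is an attractor or a repellor of $X+v$, then $v\in\cV(X)$.

Conversely, let $v\in\cV(X)$ and $Y=X+v$. By Proposition \ref{p:ind}, for large $R_0$ we have $|Y|\ge c>0$ on $E=\{|z|\ge R_0\}$ and $\ind(Y,C_{R_0})=1$. Let $C\subset E$ be a $C^1$ Jordan curve enclosing the origin. The flux of $Y$ across $C$ is $\Phi(C)$. By Lemma \ref{l:green}, if $R_0$ is large enough, then for all such $C$:
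\begin{itemize}
\item if $\cI(X)<0$, then $\Phi(C)\le\Phi(C_{R_0})+\int_E\trace^+DX<0$;
\item if $\cI(X)>0$, then the trace is integrable on $E$ and $\Phi(C)\ge\Phi(C_{R_0})-\int_E|\trace DX|>0$;
\item if $\cI(X)=0$ and $X$ is Hurwitz, then $\Phi(C)=-\int_{\R^2\setminus D(C)}\trace DX>0$.
\end{itemize}

A closed trajectory in $E$ would contain a simple one. That curve would have index $1$, so it would enclose the origin, and its flux would be zero. Hence there are no closed trajectories in $E$, and Proposition \ref{p:trans} applies. It provides nested transversal curves $\Gamma_1,\Gamma_2,\dots$ in $E$ that tend to infinity. The sign of $\Phi(\Gamma_k)$ shows that $Y$ points outwards along all of them if $\cI(X)\ge0$, and inwards along all of them if $\cI(X)<0$.

In the first case, a positive semi-trajectory starting outside $\Gamma_1$ never crosses any $\Gamma_k$ inwards, and it cannot remain in a compact annulus. So it eventually lies outside each $\Gamma_k$, and $\infty$ is an attractor. In the second case the same argument applies to negative semi-trajectories, and $\infty$ is a repellor.

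c) Suppose $X$ is unbounded near infinity. Fix $r>\sigma$, take $z_1$ with $|z_1|>r$ and $|X(z_1)|>\max_{C_r}|X|$, and put $v=-X(z_1)$. Then $\ind(X+v,C_r)=0$. By Lemma \ref{l:deg}(ii), the index is at least $1$ along any circle $C_R$ with $R>|z_1|$ that avoids the zeros of $X+v$. By Proposition \ref{p:ind} it equals $1$, so $v\in\cV(X)$. Under (G), the assertion follows from Theorem \ref{B}.

In b) and c), hypotheses beyond (P) and (T) were needed only for the case $\cI(X)=0$. This proves the last assertion.
\end{proof}

\section{Sharpness and examples}\label{s:ex}

We use polar coordinates $(r,\theta)$, with $e_r=(\cos\theta,\sin\theta)$ and $e_\theta=(-\sin\theta,\cos\theta)$. Define
\[
u(\theta)=\sin3\theta+\tfrac1{10}\sin6\theta,\qquad F_v(\theta)=u(\theta)-\ip v{e_\theta}\quad(v\in\R^2).
\]

\begin{lemma}\label{l:trig}
There is $a\in(0,1)$ such that every $F_v$ has a zero at which $F_v'>a$, and a zero at which $F_v'\le0$.
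\end{lemma}

\begin{proof}
The function $F=F_v$ is analytic, has mean zero and is not identically zero. So it changes sign in both directions, which gives the second zero. Let $\theta_0$ be a point where $F$ passes from negative to positive values. If $F'(\theta_0)=0$, then also $F''(\theta_0)=0$. We have the identities
\[
F+F''=-\sin3\theta\,(8+7\cos3\theta),\qquad F(\theta)+F(\theta+\pi)=\tfrac15\sin6\theta .
\]
The first gives $\sin3\theta_0=0$. The second then gives $F(\theta_0+\pi)=0$ and $F'(\theta_0+\pi)=6/5$. In either case, $F_v$ has a zero with positive derivative.

By the implicit function theorem, such a derivative can be bounded below by a positive constant on any compact set of vectors $v$. For large $|v|$, at any zero we have $|\ip v{e_\theta}|\le\max|u|$, and therefore $|F_v'|=|u'+\ip v{e_r}|>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cx}]
Take a smooth integrable function $g\ge h$ on $[\sigma,\infty)$. Put $\rho(r)=\kappa\int_r^\infty g$, with $\kappa>0$ so small that $\rho\le a/2$. Define the bounded smooth field
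\[
X_0=\big(u'(\theta)-a+\rho(r)\big)\,e_r-u(\theta)\,e_\theta .
\]
In the orthonormal basis $(e_r,e_\theta)$, its Jacobian matrix is
\[
\begin{pmatrix}\rho'(r)&\big(u+u''\big)(\theta)/r\\[2pt]0&\big(\rho(r)-a\big)/r\end{pmatrix}.
\]
The eigenvalues are $-\kappa g(r)\le-\kappa h(r)$ and $(\rho(r)-a)/r\le-a/(2r)$. Since $h$ is nonincreasing and integrable, $rh(r)$ is bounded. So a large constant multiple $X$ of $X_0$ has both eigenvalues at most $-h(r)$. Properties a) and b) are unaffected by this scaling, and we check them for $X_0$.

a) For every $v$,
\[
X_0+v=\big(F_v'(\theta)-a+\rho(r)\big)\,e_r-F_v(\theta)\,e_\theta .
\]
Each zero of $F_v$ thus determines an invariant ray. By Lemma \ref{l:trig}, the radial component exceeds a positive constant on one such ray, and is at most $-a/2$ on another. Negative semi-trajectories on the first ray, and positive ones on the second, run into $C_\sigma$ from arbitrarily distant starting points. Hence $\infty$ is neither a repellor nor an attractor.

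b) Since $u$ is odd, $X_0(\bar z)=\overline{X_0(z)}$. The second Cartesian component of $X_0$ is
\[
(u'(\theta)-a+\rho(r))\sin\theta-u(\theta)\cos\theta .
\]
We have $u(\pi/3)=u(2\pi/3)=0$, $u'(\pi/3)=-12/5$ and $u'(2\pi/3)=18/5$. So on every circle $C_r$ this component vanishes at some point $z$ with argument in $(\pi/3,2\pi/3)$. Then $z\ne\bar z$ and $X_0(z)=X_0(\bar z)$.
\end{proof}

The fields just constructed are Hurwitz, so they contradict both items of \cite[Theorem 2]{R13}. Two further examples show that each alternative in Theorem \ref{A}c) includes fields violating the $B$- and $W$-conditions.

\begin{example}
The field $(-\arctan x,-y)$ is Hurwitz and unbounded. Along the $x$-axis it is bounded and has the eigenvalue $-1/(1+x^2)$. It therefore violates (G) and both the $B$- and $W$-conditions.
\end{example}

\begin{example}
Let $\sigma=1$. Choose a smooth function $\tau$ on $[1,\infty)$ with $-2/r\le\tau(r)<0$, with $\tau(n)=-2/n$ at each integer $n$, and with $\int_1^\infty r|\tau|\,dr<\infty$. For a large constant $K$, put
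\[
q=\frac{r\tau^2}4+e^{-r}\sin^2\pi r,\qquad
\alpha=\frac1r\int_1^rs\,\tau(s)\,ds,\qquad
\beta=\Big(K+2\int_1^rq-\alpha^2\Big)^{1/2}.
\]
The field $X=\alpha e_r+\beta e_\theta$ is bounded, and its Jacobian matrix has trace $\tau$ and determinant $q/r$. So $X$ is Hurwitz. Real eigenvalues occur only on the circles $C_n$, where both equal $-1/n$. Thus (G) holds with $h(r)=1/r$. The $B$- and $W$-conditions fail along points $(x_n,y_n)\in C_n$ with $x_n\to+\infty$ slowly enough.
\end{example}

The fields of Theorem \ref{Cx} have $\cI(X)=-\infty$. We do not know whether $\cV(X)$ can be empty for a Hurwitz field with finite index at infinity.

\end{document}
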